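\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ww}{{\textstyle\bigwedge^2}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1:} {\em #2}\par\noindent}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title{On surfaces with $p_g=2q-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the minimal complex surfaces of general type with $q\ge 5$ and $p_g=2q-2$. There are four types, and $K^2$ is either $8\chi$ or $8\chi-4$. The main point is that every surface of general type with $q\ge 5$ and $p_g\le 2q-2$ has a fibration onto a curve of genus $\ge 2$. Both results fail for $q=4$.
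\end{abstract}
\maketitle

\section{Introduction}

Beauville \cite{Be} proved that a minimal surface of general type satisfies $p_g\ge 2q-4$, with equality only for products of two curves, one of which has genus $2$. The next value, $p_g=2q-3$, was studied by Mendes Lopes and Pardini \cite{MP}. For $q\ge5$ they classified the surfaces that have an irrational pencil of genus $\ge 2$, and they asked whether there are any others. There are none: this was shown by Mendes Lopes, Pardini and Pirola \cite{MPP} for $q=5$, and recently by Du and Ling \cite{DL} for $q\ge 6$. For $q=4$ one has instead the surfaces of Schoen \cite{Sc}.

Here we settle the case $p_g=2q-2$, in the same range $q\ge 5$ and without assuming the existence of a pencil.

\begin{thm}\label{class}
Let $S$ be a minimal complex surface of general type with $q(S)=q\ge 5$. Then $p_g(S)=2q-2$ if and only if $S$ is one of the following:
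\begin{enumerate}
\item[(i)] the product of a curve of genus $3$ and a curve of genus $4$ (here $q=7$);
\item[(ii)] $(C\times F)/\Z_2$, where $C$ and $F$ are curves of genus $5$ and $3$ and $\Z_2$ acts freely on each of them (here $q=5$);
\item[(iii)] $(C\times F)/G$, where $F$ is a curve of genus $2$, $G$ is a group of automorphisms of $F$ with $F/G=\pp^1$, and $C$ is an \'etale $G$-cover of a curve of genus $q$;
\item[(iv)] the minimal resolution of a double cover of $B\times E$ given by a relation $2L\equiv D$, where $B$ is a curve of genus $q-1$, $E$ is an elliptic curve, $L=L_B\boxtimes L_E$ with $\deg L_B=\deg L_E=1$, and $D$ is reduced.
\end{enumerate}
In (ii) and (iii) the action is diagonal. One has $K_S^2=8\chi(S)$ in the first three cases and $K^2_S=8\chi(S)-4$ in the last one.
\end{thm}

Types (iii) and (iv) occur for every $q\ge5$. Most of the work lies in finding a pencil:

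\begin{thm}\label{pencil}
Let $S$ be a complex surface of general type with $q(S)=q\ge 5$. If $S$ has no irrational pencil of genus $\ge 2$, then $p_g(S)\ge 2q-1$.
\end{thm}

Theorem \ref{pencil} contains the non-existence theorems of \cite{MPP} and \cite{DL}, and its proof does not use them. The assumption $q\ge 5$ is needed in both theorems: the symmetric square of a curve of genus $4$ has $q=4$, $p_g=6$ and no irrational pencil of genus $\ge2$. Together with \cite{Be} and \cite[Thm.~1.1]{MP}, the two theorems list all the surfaces with $q\ge 5$ and $p_g\le 2q-2$. In particular:

\begin{cor}
A minimal surface of general type with $q\ge 5$ and $p_g\le 2q-2$ either is a free quotient of a product of curves, and has $K^2=8\chi$, or is of type (iv), and has $K^2=8\chi-4$.
\end{cor}

For $q\ge 7$, Theorem \ref{pencil} follows from a short estimate based on the index theorem. The delicate cases are $q=5$ and $q=6$, and we treat them by counting moduli in two ways. On one hand, the relations among the $1$-forms prevent $S$ from moving inside its Albanese variety, and leave at most two moduli to the Albanese variety itself. On the other hand, the number of moduli is at least $10\chi-2K^2+\mu$, where $\mu$ is the rank of the multiplication map
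\begin{equation}\label{mult}
H^0(\Omega^1_S)\otimes H^0(K_S)\to H^0(\Omega^1_S\otimes K_S).
\end{equation}
This bounds $\mu$ from above (\S\ref{sec:moduli}). We then get a contradiction by studying the linear section of the Grassmannian that contains the Gauss image (\S\ref{sec:gauss}). The idea of using this linear section comes from \cite{MPP} and \cite{DL}.

We do not know whether Theorem \ref{pencil} is sharp. For $q=5$ the symmetric square of a curve has $p_g=10$, so only the value $p_g=9$ is left undecided.

\smallskip
{\bf Question.} {\em Does every surface of general type with $q\ge5$ and no irrational pencil of genus $\ge 2$ satisfy $p_g\ge 2q$?}

\subsection{Notation and assumptions}
We work over $\C$. The letter $S$ stands for a minimal surface of general type with $q:=q(S)\ge5$, and $a\colon S\to A$ is its Albanese map. An {\em irrational pencil of genus $b$} is a morphism with connected fibres onto a smooth curve of genus $b>0$. We set $V:=H^0(\Omega^1_S)$, and we write $N$ and $W$ for the kernel and the image of $\ww V\to H^0(K_S)$. The {\em support} of $\si\in\ww V$ is the smallest subspace $U$ with $\si\in \ww U$. Projective spaces parametrize lines.

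\section{Proof of Theorem \ref{class}}

In this section we deduce Theorem \ref{class} from Theorem \ref{pencil}.

\begin{proof}
The surfaces in (i)--(iii) have the stated invariants by the standard formulae. Type (iv) is checked at the end of the proof.

Assume $p_g=2q-2$, that is, $\chi(S)=q-1$. By Theorem \ref{pencil} there is a pencil $f\colon S\to B$ of genus $b\ge 2$. Let $F$ be a general fibre, of genus $g\ge2$, and set
$$e:=b+g-q,\qquad \chi_f:=\deg f_*\omega_{S/B}=\chi(S)-(b-1)(g-1).$$
By \cite{Be}, $e\ge 0$, with equality only if $S=B\times F$, and $\chi_f\ge 0$, with equality only if $f$ is smooth and isotrivial. Our assumption reads
\begin{equation}\label{two}
(b-2)(g-2)+e+\chi_f=2.
\end{equation}
If $e=0$, then $\chi_f=0$ and we are in case (i). From now on $e>0$.

Suppose $\chi_f=0$. Then $S=(C\times F)/G$, where $G$ acts faithfully on $F$, $C\to B$ is an \'etale $G$-cover, and $F/G$ has genus $g-e$. Since $G\ne 1$, the Hurwitz formula gives $g\le 2e+1$. By \eqref{two} there are three possibilities. If $e=2$ and $g=2$, we get (iii). If $e=2$ and $b=2$, then $g=q$, hence $g=5$. If $e=1$, then $b=g=3$. In the last two cases $G$ has order $2$ and acts freely on $F$, so we get (ii).

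There remains the case $e=\chi_f=1$, with $b=2$ or $g=2$. We use level structures, as Xiao does for genus $2$ in \cite{Xi}. Let $\mathcal J$ be the Jacobian of the generic fibre, over the field $\C(B)$. The image of $\Pic^0(S)$ is a constant abelian subvariety $P\subset \mathcal J$ of dimension $g-1$. Let $E'$ be the complementary elliptic curve, and let $n$ be the degree of the principal polarization on $E'$. Then $E'\cap P=E'[n]$ (\cite[\S 12.1]{BL}), and the projection $\mathcal J\to \mathcal J/P$ induces a map of degree $n$ from the generic fibre onto a curve of genus $1$. So $n\ge 2$, and all points of $E'[n]$ are rational over $\C(B)$.

The sheaf $f_*\omega_{S/B}$ is the canonical extension of the Hodge bundle (\cite[Thm.~2.6]{Ko}), so it depends only on the isogeny class of $\mathcal J$. Therefore the minimal elliptic surface with generic fibre $E'$ has $\chi=\chi_f=1$ and Euler number $12$. If $n\ge 3$, this surface is semistable, so its $j$-map has degree $12$. The $j$-map factors through the modular curve $X(n)$, whose degree over the $j$-line is $12$ for $n=3$ and larger for $n>3$. This gives $B\cong X(3)\cong \pp^1$, which is absurd. Hence $n=2$.

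Suppose $b=2$, so that $g=q-1\ge4$. Since $n=2$, there is an involution of $S$ over $B$ that acts on $F$ with elliptic quotient. Its anti-invariant subspace $V^-\subset V$ has dimension $g-1\ge 3$ and injects into $H^0(K_F)$. For $x,y\in V^-$ the form $x\wedge y$ is invariant. Hence its restriction to $K_S|_F=K_F$ is $\ell(x,y)\omega_0$, where $\omega_0$ is the invariant $1$-form of $F$ and $\ell$ is a skew form on $V^-$.

If $\ell\ne0$, then at every general point of $F$ the kernel of the evaluation $V^-\to\Omega^1_S$ is the radical of $\ell$. So a nonzero form of $V^-$ vanishes along $F$, a contradiction. Thus $\ell=0$ for general $F$. By the Castelnuovo--De Franchis theorem $V^-$ comes from a pencil $S\to B'$ of genus $\ge g-1$. The map $F\to B'$ is not constant, and it has degree $1$ by the Hurwitz formula. So $S$ is a product and $e=0$, again a contradiction.

Hence $g=2$ and $b=q-1$. Let $E$ be the kernel of $A\to J(B)$, an elliptic curve. The Albanese map factors through the principal $E$-bundle $T:=A\times_{J(B)}B$. A genus $2$ fibration has no multiple fibres, so $H_1(F,\Z)\to H_1(E,\Z)$ is onto and $J(F)\to E$ is dual to the inclusion of $P$. The polarization has degree $n=2$ also on $P$, so $S\to T$ has degree $2$. Its Stein factorization is a double cover given by $2L\equiv D$, with $D$ reduced and $L$ of degree $1$ on the fibres of $T$. Then $L$ determines a section of $T$. Therefore $T=B\times E$ and $L=L_B\boxtimes L_E$ with $\deg L_E=1$ and $\deg L_B\ge0$.

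Now consider any double cover of this form. The horizontal part of $D$ has degree $2$ over $B$. So $D$ has multiplicity at most $3$, and a triple point is the union of a fibre and of a double point not tangent to it. Thus the cover has only rational double points. Since $K_T+L$ is ample, its minimal resolution is a minimal surface, with
$$\chi=\tfrac12L(K_T+L)=b-1+\deg L_B .$$
In our case $\chi=b$, so $\deg L_B=1$ and we get (iv). Conversely, if $\deg L_B=1$ then $L$ is ample, so $q=b+1$, $\chi=q-1$ and $K^2=2(K_T+L)^2=8\chi-4$. For an example, take for $D$ two fibres of each projection.
\end{proof}

\section{Proof of Theorem \ref{pencil}: the number of moduli}\label{sec:moduli}

In the rest of the paper we assume for contradiction that $S$ has no irrational pencil of genus $\ge2$ and that $p_g\le 2q-2$. Then $a(S)$ is a surface which is not ruled by tori, so it is of general type, and its minimal model satisfies the same assumptions. Hence we may suppose that {\em $a$ is birational onto its image}.

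By the Castelnuovo--De Franchis theorem, $N$ contains no nonzero decomposable tensor. A dimension count gives
\begin{equation}\label{hopf}
\dim (N\cap \ww U)\le \binom{u-2}{2},\qquad \dim (N\cap (U\otimes U'))\le (u-1)(u'-1),
\end{equation}
where $U,U'\subset V$ have dimensions $u\ge2$ and $u'\ge1$, and $U\cap U'=0$.

For $x\in V$ let $\theta(x)\in H^{1,1}(S,\R)$ be the class of $ix\wedge\bar x$. We have
$$\theta(x)\theta(y)=\|x\wedge y\|^2:=\int_Sx\wedge y\wedge \bar x\wedge\bar y,$$
and this number is positive when $x$ and $y$ are independent.

\step{1}{$q\le 6$.}
To a hermitian metric on $V$ with orthonormal basis $x_1,\dots,x_q$ we attach the class $\omega=\sum\theta(x_j)$. Fix a reference metric and consider the metrics with the same determinant. For these we can take $x_j=\sqrt{l_j}\,u_j$, where the $u_j$ are orthonormal for the reference metric, $l_1\ge\dots\ge l_q$ and $\prod l_j=1$. Then $\omega^2\ge c\,l_1l_2\ge c\,l_1^{(q-2)/(q-1)}$ for a constant $c>0$. So there is a metric that minimizes $\omega^2$. For this metric the first variation gives $\omega\theta(x)=\omega^2/q$ for every unit vector $x$.

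Let $R$ be the semipositive operator on $\ww V$ with $\langle R\si,\si\rangle=\|\si\|^2$. Its rank is $\dim W$ and its trace is $\omega^2/2$. For a unit vector $x$, the class $\theta(x)-\omega/q$ is orthogonal to $\omega$ and has square $-\omega^2/q^2$. The index theorem and the Cauchy--Schwarz inequality give, for orthonormal $x,y$,
$$\|x\wedge y\|^2=\theta(x)\theta(y)\le 2\omega^2/q^2=4\tr R/q^2.$$
Evaluation at a point of $S$ is the scalar product with a decomposable vector of $\ww V$. Hence $R$ is an integral of orthogonal projections onto decomposable vectors, with total mass $\tr R$. It follows that $\tr R^2\le 4(\tr R)^2/q^2$. Since $(\tr R)^2\le \dim W\cdot\tr R^2$, we get $q^2\le 4(2q-2)$, that is, $q\le6$.

\smallskip
As $\dim W$ is $2q-2$ or $2q-3$, we are left with $q=5$, $\dim N\in\{2,3\}$, and with $q=6$, $\dim N\in\{5,6\}$.

\step{2}{Let $t$ be the number of irreducible curves contracted by $a$. Then $h^{1,1}\ge 17+t$ if $q=5$, and $h^{1,1}\ge 19+t$ if $q=6$. If $U\subset V$ has dimension $3$, then $U\otimes \bar U\to H^{1,1}(S)$ is injective.}
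The bound for $q=5$ is due to Causin and Pirola \cite{CP}. The argument below is similar to one used in \cite{HMW}. Let $U\subset V$ have dimension $n+1\ge3$, and let $r$ be the dimension of the span of $\theta(U)$. This is the rank of $U\otimes\bar U\to H^{1,1}(S)$. The span has signature $(1,r-1)$, so its isotropic lines form a sphere of dimension $r-2$.

The map $[x]\mapsto[\theta(x)]$ from $\pp(U)$ to this sphere is injective. It is an immersion, because the class of $i(x\wedge \bar y+y\wedge\bar x)$ has square $-2\|x\wedge y\|^2$. It is not onto, as $\pp(U)$ is not a sphere. So $\pp(U)$ embeds differentiably in $\R^{r-2}$. By \cite{AH}, $\pp^n_\C$ does not embed in $\R^{4n-2s}$, where $s$ is the sum of the binary digits of $n$. Hence $r\ge 9,17,19$ for $n=2,4,5$. Finally, the contracted curves have negative definite intersection matrix and are orthogonal to $\theta(V)$.

\smallskip
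Noether's formula can be written as
\begin{equation}\label{noether}
K_S^2=10\chi(S)+2q-h^{1,1}.
\end{equation}
In particular, $K^2_S\le 43-t$ if $q=6$.

\step{3}{For a $2$-dimensional $X\subset V$ set $N_X:=N\cap (X\wedge V)$ and $r:=\dim N_X$. Then $r\le q-3$, and $r\ge2$ for some $X$. For a suitable such $X$, and whenever $r=q-3$, the space $N_X$ has a basis
\begin{equation}\label{kron}
\si_j=x_0\wedge y_{j-1}+x_1\wedge y_j,\qquad j=1,\dots,r,
\end{equation}
where $X=\langle x_0,x_1\rangle$ and $x_0,x_1,y_0,\dots,y_r$ are independent.}
The space $N_X$ injects into $X\otimes (V/X)$, and its image contains no tensor of rank one. So $r\le q-3$. If $r=q-3$, Kronecker's normal form for pencils of matrices gives \eqref{kron} modulo $x_0\wedge x_1$. The extra terms are removed by adding multiples of $x_1$ to the $y_j$.

A pencil of skew forms of constant rank $4$ in five variables has Kronecker form \eqref{kron} with $r=2$. So it is enough to find a $5$-dimensional $U\subset V$ with $\dim(N\cap\ww U)\ge2$. For $q=5$ take $U=V$. For $q=6$ choose $N'\subset N$ of dimension $5$. Contraction gives a map $N'\otimes\OO\to\Omega^1(2)$ of bundles of rank $5$ on $\pp(V^*)$, whose kernel at a hyperplane $U$ is $N'\cap\ww U$. The first three Chern classes of $\Omega^1_{\pp^5}(2)$ are $4,7,6$. Since $c_2^2-c_1c_3=25\ne0$, Porteous' formula shows that the map has corank $\ge 2$ somewhere.

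\smallskip
Note that in \eqref{kron} the space $X$ is the intersection of the supports of the nonzero elements of $N_X$.

Let $m$ be the dimension of the Kuranishi space of $S$. Small deformations of $S$ satisfy all our assumptions. They have the same $\dim N$, because the kernels of $\ww H^1\to H^2$ form a variation of Hodge structure.

\step{4}{A small deformation of $S$ over a disc is trivial if its period map for $H^1$ is constant.}
Let $\mathcal S$ be the total space and $u$ the coordinate on the disc. The Albanese maps give a map $\Phi\colon\mathcal S\to A$, and $N$ does not depend on $u$. For $\si\in N$ the form $\Phi^*\si$ vanishes on the fibres $S_u$. So $\Phi^*\si=du\wedge\nu(\si)$, where $\nu\colon N\to V$ is a linear map depending on $u$. Explicitly, $\nu(\si)$ is the restriction to $S_u$ of the contraction $w\lrcorner\,\si$, where $w$ is the velocity $\partial\Phi/\partial u$. This is a local function with values in $V^*$, well defined modulo the tangent planes of $S_u$.

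Fix $u$. We claim that, modulo the tangent planes, $w$ is a constant vector. Take $X$ as in Step 3 and set $\nu_j:=\nu(\si_j)$. In $\bigwedge^3V$ we have $x_0\wedge\si_j+x_1\wedge\si_{j+1}=0$. Pulling back by $\Phi$ we get
\begin{equation}\label{syz}
x_0\wedge\nu_j+x_1\wedge\nu_{j+1}\in N_X,\qquad j=1,\dots,r-1.
\end{equation}
Work modulo $X$ and identify $y_j$ with the monomial $\tau^j$. Then \eqref{syz} says that the $\nu_j$ are polynomials of degree $\le r$ with $\nu_{j+1}=\tau\nu_j$. So $\nu_j\equiv cy_{j-1}+c'y_j$ for constants $c,c'$. After subtracting a constant vector from $w$ we may assume $\nu_j=\lambda_jx_0+\lambda'_jx_1$. Since $x_0\wedge x_1\notin N$, \eqref{syz} gives $\lambda_j'=\lambda_{j+1}$. Subtracting another constant vector we may assume that all the $\nu_j$ are zero.

Near a general point, change $w$ by a tangent field so that $x_0(w)=x_1(w)=0$. Then $\nu_j=-y_{j-1}(w)x_0-y_j(w)x_1$, so $w$ annihilates $U:=\langle x_0,x_1,y_0,\dots,y_r\rangle$. If $U=V$, the claim is proved. Otherwise $q=6$, $U$ is the kernel of some $v\in V^*$, and $w=\phi v$ for a function $\phi$. By \eqref{hopf} there is $\si\in N$ with $v\lrcorner\,\si\ne0$. The forms $v\lrcorner\,\si$ and $\nu(\si)=\phi\cdot(v\lrcorner\,\si)$ belong to $V$ and have zero wedge product on $S_u$. So $\phi$ is constant, and the claim follows.

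The constant vector is determined by $\nu$, again by \eqref{hopf}, so it is holomorphic in $u$. After composing $\Phi$ with suitable translations we may therefore assume that $\Phi$ has rank $2$. Then all the $S_u$ have the same image in $A$. They are birational to it, hence isomorphic to each other, and the deformation is trivial.

\step{5}{Either $m\le 1$, or $m=2$, $q=5$ and $h^{1,1}\ge18$.}
Replace $S$ by a general member of a component of dimension $m$ of the reduced Kuranishi space. By Step 4 the period map for $H^1$ is an immersion there. Polarize $H:=H^1(S,\R)$ by $K_S$, and let $\mathfrak g\subset\mathfrak{sp}(H)$ be the stabilizer of the kernel of $\ww H\to H^2(S,\R)$. This kernel is a Hodge substructure for every nearby surface, so $\mathfrak g$ contains the complex structures of all their $H^1$. Differentiating, we get
$$m\le\dim\mathfrak p,\qquad \mathfrak p:=\{\xi\in\mathfrak g_\C:\ \xi(V)\subset\bar V,\ \xi(\bar V)=0\}.$$

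In a unitary basis of $V$, an element $\xi\in\mathfrak p$ is a symmetric matrix, and $\bar\xi\xi$ is a semipositive operator on $V$. We have $[\xi(\bar\xi\xi)^k,[\bar\xi,\xi]]=2\xi(\bar\xi\xi)^{k+1}$, so $\xi P(\bar\xi\xi)\in\mathfrak p$ for every polynomial $P$. For a suitable $P$, the element $\xi_0=\xi P(\bar\xi\xi)$ is such that $\epsilon:=[\bar\xi_0,\xi_0]\in\mathfrak g_\C$ acts on $V$ as the orthogonal projection with kernel $V':=\ker\xi|_V$.

Assume $\dim\mathfrak p\ge2$. Then there is a singular matrix $\xi\ne0$ in $\mathfrak p$. Let $V''$ be the orthogonal complement of $V'$. Since $\epsilon$ preserves $N$, the space $N$ is the sum of its intersections with $\ww V'$, $V'\otimes V''$ and $\ww V''$. If $q=6$, then \eqref{hopf} gives $\dim N\le4$, which is false. If $q=5$, then \eqref{hopf} shows that $V',V''$ have dimensions $2,3$ in some order, $\dim N=2$ and $N\subset V'\otimes V''$. The $2$-dimensional summand lies in the support of every nonzero element of $N$, so it is the space $X$ of Step 3.

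Thus every nonzero singular element of $\mathfrak p$ has kernel $X$ or $Y:=X^\perp$. The adjoint action of $\epsilon$ splits $\mathfrak p$ according to the blocks of $V=X\oplus Y$. The off-diagonal part consists of singular matrices, so it is zero. In each of the two diagonal parts every nonzero element is an invertible block, so these parts have dimension $\le1$. Hence $\dim\mathfrak p=2$, and we may choose $\xi$ with kernel $Y$.

The algebra $\mathfrak g_\C$ acts on the image of $\ww H_\C$ in $H^2(S,\C)$. The images of $X\otimes\bar Y$, of $Y\otimes\bar X$ and of $X\otimes\bar X+Y\otimes\bar Y$ lie in different eigenspaces of $\epsilon$. The class of $x\wedge\bar y$ is nonzero for independent $x,y$, so the first two images have dimension $\ge 2+3-1=4$. The image of $Y\otimes\bar Y$ has dimension $9$ by Step 2, and $\xi$ kills it. On the other hand, $\xi$ does not kill the class of $\xi(x_0\wedge x_1)\in X\otimes\bar X$, since $\xi^2(x_0\wedge x_1)=2\,\xi x_0\wedge\xi x_1$ is nonzero in $H^{0,2}(S)$. So $h^{1,1}\ge4+4+9+1=18$.

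\step{6}{The rank $\mu$ of \eqref{mult} satisfies $\mu\le 17$ if $q=5$, $p_g=7$; $\mu\le27$ if $q=5$, $p_g=8$; and $\mu\le 37$ if $q=6$.}
The obstructions to deforming a compact K\"ahler manifold annihilate its cohomology (\cite{Ma}). In particular they lie in the kernel of the contraction $H^2(T_S)\to \operatorname{Hom}(V,H^2(\OO_S))$. This map is Serre dual to \eqref{mult}, so the Kuranishi space is defined in $H^1(T_S)$ by at most $h^2(T_S)-\mu$ equations. By Riemann--Roch and \eqref{noether},
$$m\ge 10\chi(S)-2K_S^2+\mu=\mu+2h^{1,1}-10\chi(S)-4q.$$
Now apply Steps 2 and 5.

\section{Proof of Theorem \ref{pencil}: the Gauss map}\label{sec:gauss}

Let $\G\subset\pp(\ww V^*)$ be the Grassmannian of $2$-dimensional quotients of $V$, and let $\E$ be the universal quotient bundle. For $z\in\G$ let $V_z\subset V$ be the space of sections of $\E$ that vanish at $z$. Evaluation of $1$-forms gives the Gauss map $\gamma\colon S\dashrightarrow\G$, and $\gamma^*\E=\Omega^1_S$ on a dense open set. The closure $\Si$ of the image spans $\pp(N^\perp)=\pp(W^*)$. We set
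$$Z:=\G\cap\pp(N^\perp),\quad I:=H^0(Z,\mathcal I_\Si\otimes\E(1)),\quad J:=H^0(Z,\mathcal I_\Si(2)).$$
Note that $x\wedge s\in J$ for $x\in V$ and $s\in I$.

By Bott's theorem, the twists of $\OO_\G$ and of $\E$ have no intermediate cohomology, $H^0(\E(-1))=0$, and $H^0(\E(1))=(V\otimes\ww V)/\bigwedge^3V$. Suppose that $Z$ has the expected dimension and that this is $\ge3$. Cutting by one hyperplane at a time, we find that the same vanishings hold on $Z$, that $H^0(\OO_Z(1))=W$ and $H^0(Z,\E)=V$, and that $V\otimes W$ maps onto $H^0(Z,\E(1))$, which has dimension $q\dim W-\binom q3$. So the image $VW$ of $V\otimes W$ under \eqref{mult} satisfies
\begin{equation}\label{mu}
\mu\ge\dim VW=q\dim W-\binom q3-\dim I.
\end{equation}

\step{7}{Only countably many irreducible curves of $S$ lie in the zero locus of some nonzero $1$-form, and $\Si$ is a surface. If $\dim W=2q-2$, then $\deg\Si\ge 2q-1$.}
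If $x\ne0$ vanishes along a curve, then $x$ comes from a quotient $A'$ of $A$ such that $S\to A'$ contracts the curve. There are countably many quotients. For each of them, either $S\to A'$ is generically finite and contracts finitely many curves, or $A'$ is an elliptic curve and $x$ is determined up to a scalar. This proves the first assertion. It follows that $\gamma$ is generically finite. It also follows that $\Si$ is not covered by rational curves of degree $k\le q-3$, because on the normalization of such a curve $\E$ has only $k+2<q$ sections.

Now let $n:=2q-3$ and suppose that $\Si\subset\pp^n$ has degree $\le n+1$. Let $h$ be the hyperplane class on a desingularization $\tilde\Si$ with no $(-1)$-curves orthogonal to $h$, and let $K$ be the canonical class of $\tilde\Si$. By Clifford's theorem the sectional genus $\pi$ is at most $2$. Hence $-Kh\ge h^2-2>h^2/2$ and $\tilde \Si$ is ruled. If it is irrational and the rulings have degree $k$, then comparison with a relatively minimal model gives $kKh+h^2\ge0$, so $k=1$.

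If $\tilde\Si$ is rational, we use adjunction. For $\pi=0$ the surface is covered by lines or conics. For $\pi=1$ we have $h=-K$, so $\Si$ is covered by conics, unless $\tilde\Si=\pp^2$ and $h^2=9$. In this last case $q=6$ and $\Si$ is covered by rational cubics. For $\pi=2$ the system $|K+h|$ is a pencil of degree $2$. All these cases have been excluded above.

\smallskip
When $q=5$, the dual variety of $\G$ is the set of decomposable tensors, which does not meet $\pp(N)$. So $Z$ is smooth, of dimension $6-\dim N$ and degree $5$, and $\Pic Z$ is generated by $\OO_Z(1)$ by the Lefschetz theorem. The zero locus in $Z$ of a nonzero $x\in V$ is a linear section of a quadric, so it contains no divisor. Therefore, for $s\in H^0(Z,\E(1))$,
\begin{equation}\label{div}
x\wedge s=0\ \text{ on } Z\quad\Longrightarrow\quad s=\ell x\ \text{ with }\ell\in W.
\end{equation}

\step{8}{The case $q=5$, $\dim N=3$ does not occur.}
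Here $\Si\in|\OO_Z(k)|$ with $k\ge2$. So $I=0$ and $\dim J\le1$, and \eqref{mu} gives $\dim VW=25$. By Step 6 we have $p_g=8$. Choose $\eta\in H^0(K_S)\setminus W$.

Suppose that $x\eta\in VW$ for all $x$ in a $2$-dimensional subspace of $V$, and let $s_x\in H^0(Z,\E(1))$ be the section corresponding to $x\eta$. The map $x\mapsto x\wedge s_x$ is a quadratic form with values in $J$, so it vanishes at some $x\ne0$. Then \eqref{div} gives $\eta\in W$, which is false. Hence $\mu\ge25+4$, contradicting Step 6.

\step{9}{The case $q=5$, $\dim N=2$ does not occur.}
Here $Z\subset\pp^7$ is a fourfold with $h^0(\OO_Z(2))=31$. By Step 7, a general $\pp^5$ meets $\Si$ in at least $9$ points in linearly general position. These impose at least $9$ conditions on quadrics. By Castelnuovo's argument, $\Si$ imposes at least $8+7+9=24$ conditions. So $\dim J\le7$.

By \eqref{mu} and Step 6, $I$ contains a subspace $I_0$ of dimension $3$. No nonzero element of $I$ has the form $\ell x$, since $\Si$ is nondegenerate. This has two consequences. First, by \eqref{div}, the subspace $V\wedge s\subset J$ has dimension $5$ for every nonzero $s\in I_0$. Second, $I_0$ generates $\E(1)$ generically. Indeed, otherwise it would generate a subsheaf with saturation $\OO_Z(k)$, $k\ge1$. As $H^0(Z,\E(-1))=0$, we would have $k=1$, and the elements of $I_0$ would have the form $\ell x$.

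Consider the map $\psi\colon Z\dashrightarrow\pp(J^*)$. For general $z$ we have
$$V_z=\{x\in V:\ (x\wedge s)(z)=0\ \text{ for all } s\in I_0\},$$
so $\psi(z)$ determines $z$, and the image of $\psi$ has dimension $4$. On the other hand, at each $z$ some nonzero $s\in I_0$ vanishes. Then $\psi(z)$ lies in $\pp((V\wedge s)^\perp)$, which has dimension $\le1$. As $[s]$ varies in a plane, the image of $\psi$ has dimension $\le3$. This is a contradiction.

\smallskip
From now on $q=6$.

\step{10}{$Z$ is integral, of dimension $8-\dim N$ and degree $14$. If $\dim N=5$, the Pfaffian locus $\Pi:=\{\si^3=0\}\subset\pp(N)$ is an integral cubic threefold.}
This step uses only that $N$ contains no nonzero decomposable tensor.

Suppose first that $\dim N=6$. We show that every irreducible surface in $Z$ has degree divisible by $14$. On $\pp(V)$, with hyperplane class $h$, the spaces $W/(x\wedge V)$ form a bundle $\mathcal F$ of rank $4$ (cf.~\cite{LP}). It has a resolution $\OO(-2)\to V\otimes\OO(-1)\to W\otimes\OO$, so
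$$c(\mathcal F)=(1-2h)(1-h)^{-6}=1+4h+9h^2+14h^3+14h^4.$$
Over a desingularization of the surface consider the $\pp^3$-bundle of pairs $(z,[x])$ with $x\in V_z$, and write $c_i=c_i(\E)$. On this bundle $\mathcal F$ maps onto $\det\E$, so
$$0=c_4(\mathcal F\otimes\det\E^{*})=14h^4-14h^3c_1+9h^2c_1^2.$$
The classes $h^3,h^4,h^5$ push forward to $1,c_1,c_2$. Multiplying by $h$ we get $14c_2=5c_1^2$, as required.

Now let $\dim N=5$. The locus $\Pi$ contains no $\pp^3$ (cf.~\cite{MM}). Indeed, on such a $\pp^3$ the kernels of the forms would give a bundle $\mathcal K$ of rank $2$ with $c(\mathcal K^*(1))=c(\mathcal K)(1+h)^6$. In degrees $1$ and $3$ this gives $c_1(\mathcal K)=-2$ and $6c_2(\mathcal K)=10$, which is absurd. So $\Pi$ is an integral cubic threefold.

If $\G$ and $\pp(N^\perp)$ are not transversal at $z$, there is a nonzero $\si\in N$ with support $V_z$. As $N\subset V_z\wedge V$, we have $\si^2\wedge N=0$, so $\si$ is a singular point of $\Pi$. Hence these points $z$ form a set of dimension $\le2$. It follows that $Z$ is reduced, of pure dimension $3$ and of degree $\deg\G=14$. The decomposable tensors fill at most a hypersurface of $\pp(W)=\pp^9$. So the divisibility proved above applies to a general hyperplane section of $Z$, and $Z$ is irreducible.

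Finally, if $\dim N=6$, then $Z$ is a hyperplane section of a threefold of the kind just described. So it is a surface of degree $14$, and it is integral by the divisibility.

\smallskip
Let $d$ be the degree of $\gamma$ and let $M$ be the moving part of the system $|W|$. Then
\begin{equation}\label{deg}
d\deg\Si\le M^2\le K_SM\le K_S^2\le 43-t.
\end{equation}
By Steps 7 and 10 we have $\deg\Si\ge11$, so $d\le3$. Let $\tilde\Si$ be a desingularization of $\Si$. The trace of $\gamma$ sends holomorphic forms on $S$ to holomorphic forms on $\tilde\Si$, and it is linear over $\C(\Si)$. Over this field $W$ spans a line, and $V$ spans a plane which is generated by any two independent elements of $V$.

\step{11}{$d=3$, and the trace vanishes on $W$ and on $V$.}
The trace is either injective or zero on $W$. Suppose that it is injective, so that $p_g(\tilde\Si)\ge\dim W$. If $\dim N=6$, then $\Si=Z$ has trivial dualizing sheaf and $p_g(\tilde\Si)\le1$, a contradiction.

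If $\dim N=5$, then \eqref{mu} reads $\mu\ge40-\dim I$. By Step 6 we have $I\ne0$, hence $J\ne0$. So $\Si$ lies in a divisor $T\in|\OO_Z(2)|$, which has $\omega_T=\OO_T(1)$, $h^0(\omega_T)=10$ and $h^1(\omega_T)=0$. The direct image of $\omega_{\tilde\Si}$ is a subsheaf of $\omega_T$ with at least $10$ sections, so it equals $\omega_T$. Then $\Si=T$ has degree $28$, and $q(\tilde\Si)=0$ by Grauert--Riemenschneider vanishing. But $d=1$ by \eqref{deg}, so $q(\tilde\Si)=6$, a contradiction.

So the trace vanishes on $W$. In particular $d>1$, and no nonzero element of $W$ is a pull-back from $\tilde\Si$. If $d=2$, two independent forms in the same eigenspace of the involution would give such an element. Hence $d=3$. For the same reason $q(\tilde\Si)\le1$. So the trace kills two independent elements of $V$, hence all of $V$.

\smallskip
Let $\hat S$ be a minimal model of the Galois closure of $\gamma$, let $\rho$ be an element of order $3$ of the Galois group, and set $\zeta:=e^{2\pi i/3}$. By Step 11, every $x\in V$ splits on $\hat S$ as $x=\alpha(x)+\beta(x)$, where $\alpha(x)$ and $\beta(x)$ are eigenvectors of $\rho$ with eigenvalues $\zeta$ and $\zeta^2$. The invariant part of $x\wedge y$ is zero:
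\begin{equation}\label{ab}
\alpha(x)\wedge\beta(y)+\beta(x)\wedge\alpha(y)=0.
\end{equation}

\step{12}{$\gamma$ is Galois.}
Suppose not. Then the involution of $\hat S$ over $S$ exchanges $\alpha$ and $\beta$. At the generic point, $\alpha$ and $\beta$ are maps from the pull-back of $\E$ to $\Omega^1_{\hat S}$. If one of them were singular, both would be, and \eqref{ab} would give $W=0$. So both are invertible, and $\beta\alpha^{-1}$ has trace zero by \eqref{ab}. Its eigenvalues are $\pm\lambda$ with $\lambda\ne0$.

Near a general point choose coordinates $u,v$ along the eigendirections. The forms $\alpha(x)$ are closed, so there is a local map $p$ to $V^*$ with $dp=\alpha$. The forms $\beta(x)$ are closed too, that is, $\lambda(p_udu-p_vdv)$ is closed. This gives a Laplace equation
$$p_{uv}\in\langle p_u,p_v\rangle .$$
The Gauss map is $[p_u\wedge p_v]$, so $p_u\wedge p_v\in N^\perp$. Differentiating and using the Laplace equation, we find that
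\begin{equation}\label{quadric}
p_u\wedge p_v,\quad p_{uu}\wedge p_v,\quad p_u\wedge p_{vv},\quad p_{uu}\wedge p_{vv}\quad\text{lie in } N^\perp.
\end{equation}

The space $O:=\langle p_u,p_v,p_{uu},p_{vv}\rangle$ has dimension $4$. Indeed, neither $p_{uu}$ nor $p_{vv}$ lies in $\langle p_u,p_v\rangle$, because $\gamma$ is generically finite. If $\dim O=3$, then $O=\langle p_u,p_v,p_{uu}\rangle$ is stable under $\partial_v$, and likewise under $\partial_u$. So $O$ would be constant, whereas the planes $\langle p_u,p_v\rangle$ span $V^*$.

Let $X:=O^\perp\subset V$. By \eqref{quadric}, the image in $W$ of the $9$-dimensional space $X\wedge V$ has codimension $\ge4$. So $\dim N_X\ge13-\dim W$. By Step 3 this forces $\dim W=10$ and $\dim N_X=3$, and $N_X$ determines $X$. The forms in $X$ vanish at the point we started from. By Step 7, $X$ therefore moves in a $2$-dimensional family. So the integral cubic $\Pi$ contains a $2$-dimensional family of planes $\pp(N_X)$. Its general hyperplane section is then an integral cubic surface with a $2$-dimensional family of lines, which is impossible.

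\step{13}{Conclusion.}
By Step 12, $\rho$ is an automorphism of $S$. If both eigenvalues $\zeta,\zeta^2$ occurred on $V$, there would be a nonzero invariant form in $W$. So $\rho$ acts on $V$ as a nontrivial scalar, and we may assume that it acts on $H^1(\OO_S)$ as $\zeta$. Then it acts as $\zeta^2$ on a subspace of dimension $\ge9$ of $H^2(\OO_S)$, a space of dimension $\le10$.

Let $\Delta$ be the divisorial part of the fixed locus of $\rho$. Every $1$-form restricts to zero on $\Delta$. So $a$ contracts $\Delta$, which has at most $t$ components, and $\Delta$ is in the fixed part of $|W|$. By \eqref{deg},
\begin{equation}\label{ten}
K_S\Delta+t\le K_S^2-K_SM+t\le43-33=10.
\end{equation}

By the holomorphic Lefschetz formula (\cite{AS}), $\Lambda:=\sum(-1)^j\tr(\rho\,|\,H^j(\OO_S))$ is a sum of local terms. An isolated fixed point contributes $1/3$, $-\zeta/3$ or $-\zeta^2/3$. A fixed curve $C$ of genus $g$ contributes $\big((1-g)(1-\varepsilon)+C^2\big)/3$, with $\varepsilon\in\{\zeta,\zeta^2\}$.

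Let $\varphi\colon\C\to\R$ be the real linear form with values $1,0,-1$ at $1,\zeta,\zeta^2$. Then $\varphi(\Lambda)\le1-9+1=-7$. On the contribution of a point $\varphi$ is $\ge0$. On the contribution of a curve $C$ it is $\ge-(K_SC+1)/3$, by the adjunction formula. Hence $K_S\Delta+t\ge21$. This contradicts \eqref{ten} and proves Theorem \ref{pencil}. \qed

\end{document}
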